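\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TI}{\operatorname{TI}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Optimal concentration inequalities\\ for quantum Lipschitz observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how strongly the measurement outcomes of quantum Lipschitz observables concentrate in Gibbs states of $n$ qudits. First, for non-commuting $k$-local Hamiltonians on arbitrary hypergraphs at high temperature, we bound the quantum Wasserstein distance to the Gibbs state by the violation of the KMS condition. This yields a transportation cost inequality with constant $2n$ and a transportation-information inequality. Next, we derive both inequalities for spin chains at any positive temperature from a recent logarithmic Sobolev inequality. Third, we show that in these states every observable with unit Lipschitz constant has fourth central moment $O(n^2)$, so that it deviates by $r$ from its mean with probability $O(n^2/r^4)$. For commuting Hamiltonians, this tail follows from the transportation cost inequality alone. Finally, we prove a matching lower bound for every local Gibbs state whose entropy density is not maximal. In particular, Gaussian concentration for general Lipschitz observables, which was left open by De Palma and Rouz\'e, is false.
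\end{abstract}

\section{Introduction}

A function of many weakly dependent random variables is nearly constant if no single variable has much influence on it. Marton \cite{Marton} found that this phenomenon follows from an inequality between the Wasserstein distance and the relative entropy. Bobkov and G\"otze \cite{BG} proved the converse: a probability measure satisfies such a \textit{transportation cost inequality} exactly when all Lipschitz functions are uniformly sub-Gaussian.

Both sides of this equivalence make sense for $n$ qudits. Following \cite{DMTL}, the Lipschitz constant of an observable and the $W_1$ distance between two states are
\begin{align*}
\|O\|_L&:=2\max_v\min\big\{\|O-O^{(v)}\|:\ O^{(v)}\text{ acts trivially on the qudit }v\big\}\,,\\
\|\rho-\omega\|_{W_1}&:=\max\big\{\tr[(\rho-\omega)O]:\ \|O\|_L\le1\big\}\,.
\end{align*}
The state $\omega$ satisfies $\TC(c)$ if $\|\rho-\omega\|_{W_1}^2\le c\,S(\rho\|\omega)$ for all states $\rho$, and $C(\omega)$ denotes the least such $c$. Concentration is described by the function
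\begin{equation}
\alpha_\omega(r):=\sup_{\|O\|_L\le1}\mathbb{P}_\omega\big(|O-\tr[\omega O]|\ge r\big)\,,
\end{equation}
where $\mathbb{P}_\omega$ refers to the outcome of a measurement of $O$ in the state $\omega$.

De Palma and Rouz\'e \cite{DR} proved that $C(\omega)=O(n)$ for high temperature Gibbs states of commuting Hamiltonians. They deduced a Gaussian tail whose variance is governed by the Lipschitz constant of $\omega^{-1/2}O\omega^{1/2}$, which can be exponentially larger than that of $O$. Gaussian concentration for all Lipschitz observables would follow from a bound $C'(\omega)=O(n)$ on the best constant in
\begin{equation}\label{eq:laplace}
\ln\tr[\omega\,e^{O}]\le\frac{C'(\omega)}{4}\,\|O\|_L^2\qquad\text{whenever }\tr[\omega O]=0\,,
\end{equation}
and this problem remained open \cite[Section 7]{DR}.

Non-commuting Gibbs states are now much better understood. Wasserstein contraction of Gibbs samplers is known at high temperature \cite{BLMT,BDP} and in one dimension \cite{Kim,RSF}. Size-independent logarithmic Sobolev inequalities hold for finite-range lattice Hamiltonians in the same two regimes \cite{CDL,GGW}. However, such entropic inequalities naturally control $\tr\exp(\ln\omega+O)$, which is only a lower bound on $\tr[\omega e^O]$. Apart from the maximally mixed state \cite{DMTL}, the best tail bound we know of that covers all Lipschitz observables is $\alpha_\omega(r)=O(n/r^2)$. It follows from the variance estimates of \cite{DMRF} for product states and outputs of shallow circuits.

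A simple example shows that the difficulty is real. Let $\omega=\mathrm{diag}(1-p,p)^{\otimes n}$ with $0<p<1/2$, and let
\[
O=\sum_v|1\rangle\langle1|_v+\big(|0\rangle\langle1|+|1\rangle\langle0|\big)^{\otimes n}\,,\qquad\|O\|_L\le3\,.
\]
On the span of a bit string of weight $w$ and its complement, $O$ is the matrix $\left(\begin{smallmatrix}w&1\\1&n-w\end{smallmatrix}\right)$. A typical string has $w\approx pn$, yet it produces the outcome near $(1-p)n$ with probability about $(n-2w)^{-2}$. Macroscopic deviations are therefore only polynomially rare.

\paragraph{Main results:}
Let $\omega$ be the Gibbs state at inverse temperature $\beta$ of a Hamiltonian whose terms act on at most $k$ qudits each, with total strength at most $J$ at each qudit. We prove the following.
\begin{itemize}
\item[(i)] If $\beta k^2J\le10^{-3}$, then $C(\omega)\le2n$, and every observable satisfies
\[
\tr\big[\omega\,(O-\tr[\omega O])^4\big]\le18\,n^2\,\|O\|_L^4\,.
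\]
Hence $\alpha_\omega(r)\le18\,n^2/r^4$ (Theorems \ref{thm:high} and \ref{thm:fourth}).
\item[(ii)] The same bounds hold, with other constants, for spin chains at any $\beta<\infty$ (Corollary \ref{cor:chain} and Theorem \ref{thm:fourth}).
\item[(iii)] For commuting Hamiltonians at any $\beta<\infty$, the condition $C(\omega)=O(n)$ implies $\alpha_\omega(r)=O(n^2/r^4)$ (Theorem \ref{thm:fromTC}).
\item[(iv)] At any $0<\beta<\infty$, if the entropy per qudit stays below its maximum, then $\alpha_\omega(r)$ is at least a constant times $n^2/r^4$, from $r=\sqrt n$ up to $r$ of order $n$ (Theorem \ref{thm:lower}).
\end{itemize}

The three upper bounds complement each other. Result (i) needs neither commutativity nor a lattice nor bounded degree, and its constants do not depend on the local dimension, but it is limited to high temperature. Result (ii) holds at all temperatures, but relies on \cite{CDL} and has no explicit constants. Result (iii) applies to any transportation cost inequality for a commuting Hamiltonian, however it was obtained.

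By (iv), all three tails have the optimal order. In the settings (i) and (ii), moments thus have Gaussian scaling up to order four and no further, and $C'(\omega)$ is of order $n^2/\ln n$ although $C(\omega)=O(n)$ (Corollary \ref{cor:sharp}).

\section{Notations and basic definitions}

Let $V$ be a set of $n$ qudits of dimension $d\ge2$. For $X\subseteq V$, we write $\cB_X$ for the operators that act trivially outside $X$, and $\cO_X$ for the self-adjoint ones. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\langle A,B\rangle=\tr[A^\dagger B]$. The von Neumann entropy is $S(\rho)$, and $S(\rho\|\omega)=\tr[\rho(\ln\rho-\ln\omega)]$. Throughout the paper, $\beta,J>0$ and
\begin{equation}\label{eq:H}
H=\sum_{1\le|X|\le k}h_X\,,\qquad h_X\in\cO_X\,,\qquad\max_{v\in V}\sum_{X\ni v}\|h_X\|\le J\,,\qquad\omega=\frac{e^{-\beta H}}{\tr\,e^{-\beta H}}\,.
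\end{equation}
Note that $\sum_X|X|\,\|h_X\|\le Jn$. We set $\Omega=\omega^{1/2}$ and $\sigma_z(A)=e^{iz\beta H}Ae^{-iz\beta H}$ for $z\in\mathbb{C}$. Thus $\sigma_{is}(A)=\omega^sA\omega^{-s}$ and $\sigma_z(A)^\dagger=\sigma_{\bar z}(A^\dagger)$.

Let $\cU_v$ be the unitary group of the qudit $v$, with Haar probability measure $du$. Put $E_v(B)=\int_{\cU_v}uBu^\dagger du$ and $E_X=\prod_{v\in X}E_v$. For $A,B\in\cB_V$ we define
\begin{equation}
\lambda(B):=\max_{v\in V}\max_{u\in\cU_v}\|[u,B]\|\,,\qquad\ell(A):=\sup\big\{\|[A,B]\|:\ \lambda(B)\le1\big\}\,.
\end{equation}
The first seminorm is a variant of the Lipschitz constant. The second plays the role of the number of qudits on which $A$ acts. Both are invariant under adjoints and under conjugation by single-qudit unitaries. Both obey the Leibniz rule, e.g.\ $\lambda(AB)\le\lambda(A)\|B\|+\|A\|\lambda(B)$.

\begin{lem}\label{lem:basic}
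Let $B\in\cB_V$, $O\in\cO_V$ and $t\in\mathbb{R}$. Then:
\begin{itemize}
\item[(a)] $\|B-E_XB\|\le|X|\,\lambda(B)$;
\item[(b)] $\lambda(O)\le\|O\|_L\le2\lambda(O)$;
\item[(c)] $\ell(A)\le2|X|\,\|A\|$ for $A\in\cB_X$, and $\ell(u)\le1$ for $u\in\cU_v$;
\item[(d)] $\|[B,e^{itO}]\|\le|t|\,\|[B,O]\|$.
\end{itemize}
\end{lem}
\begin{proof}
Averaging over $\cU_v$ gives $\|B-E_vB\|\le\lambda(B)$, and (a) follows by telescoping. For (b), use $[u,O]=[u,O-O^{(v)}]$ in one direction and the choice $O^{(v)}=E_vO$ in the other. Item (c) follows from $[A,B]=[A,B-E_XB]$ and the definition of $\lambda$, and (d) from Duhamel's formula.
\end{proof}

For $O\in\cO_V$ with $\tr[\omega O]=0$ and $\|O\|_L\le1$, and for $\theta\ge0$, we set
\begin{equation}\label{eq:tilt}
\psi(\theta)=\ln\tr\,e^{\ln\omega+\theta O}\,,\qquad\rho_\theta=e^{\ln\omega+\theta O-\psi(\theta)}\,.
\end{equation}
Then $\psi'(\theta)=\tr[\rho_\theta O]$ and $S(\rho_\theta\|\omega)=\theta\psi'(\theta)-\psi(\theta)$.

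\begin{prop}[{\cite[Proposition 11]{DR}}]\label{prop:dual}
The state $\omega$ satisfies $\TC(c)$ if and only if $\psi(\theta)\le c\,\theta^2/4$ for all such $O$ and $\theta$.
\end{prop}

We also need an inequality in which a Dirichlet form replaces the relative entropy. It is modelled on the classical inequalities of \cite{GLWY}; see \cite{BHR} for a related quantum notion.

\begin{defn}[Transportation-information inequality]
The state $\omega$ satisfies $\TI(c)$ if there is a probability measure $\nu$ on $\{A\in\cB_V:\ell(A)\le1\}$ such that every $Y\in\cB_V$ with $\|Y\Omega\|_2=1$ satisfies
\begin{equation}\label{eq:TI}
\|Y\omega Y^\dagger-\omega\|_{W_1}\le c\,\sqrt{\cE(Y)}\,,\qquad\cE(Y):=\int\big\|[A,Y]\,\Omega\big\|_2^2\,d\nu(A)\,.
\end{equation}
\end{defn}

\section{Curvature bound for non-commuting Hamiltonians}

For $u\in\cU_v$ we abbreviate $u_z=\sigma_z(u)$. The Kubo--Martin--Schwinger (KMS) condition says that the operators
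\begin{equation}
\Delta_{u,t}(\rho):=u_{t+i/2}\,\rho-\rho\,u_{t-i/2}\,,\qquad t\in\mathbb{R}\,,
\end{equation}
vanish for $\rho=\omega$. We show that their size controls the distance to $\omega$. (A related notion of approximate detailed balance appears in \cite{BCV}.) Put
\[
f(t)=\frac1{\cosh\pi t}\,,\qquad\varepsilon(t)=\frac{e^{|t|}}{40}\,,\qquad q(t)=1+\varepsilon(t)\,.
\]
We have $\int f=1$. Since $f(t)\le2e^{-\pi|t|}$, we also have $\int f\varepsilon\le1/20$ and $\int f\varepsilon^2\le1/400$, whence
\begin{equation}\label{eq:numbers}
2\int_{\mathbb{R}}f\,\varepsilon\,q\,dt\le\frac19\,,\qquad\int_{\mathbb{R}}f\,q^2\,dt\le\frac43\,.
\end{equation}

\begin{thm}\label{thm:high}
Assume that $\beta k^2J\le10^{-3}$. Then every state $\rho$ satisfies
\begin{equation}\label{eq:KMS}
\|\rho-\omega\|_{W_1}\le\frac34\sum_{v\in V}\int_{\cU_v}\int_{\mathbb{R}}f(t)\,q(t)\,\|\Delta_{u,t}(\rho)\|_1\,dt\,du\,.
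\end{equation}
Moreover, $\omega$ satisfies $\TC(2n)$ and $\TI(2n)$.
\end{thm}

The temperature enters only through Lemma \ref{lem:complex} below. That lemma implies in particular
\begin{equation}\label{eq:q}
\|u_{t+is}\|\le q(t)\,,\qquad\ell(u_{t+is})\le q(t)\qquad\text{for }|s|\le\tfrac12\,.
\end{equation}
The proof of the theorem uses the generator $\cL=\sum_v\cL_v$, where
\begin{equation}
\cL_v(\rho):=-\frac12\int_{\cU_v}\int_{\mathbb{R}}f(t)\,\big[u_t^\dagger,\Delta_{u,t}(\rho)\big]\,dt\,du\,.
\end{equation}
Generators of this form go back to Park \cite{Park}, and are closely related to the Gibbs samplers of \cite{CKG,DLL,CR}. The comparison with infinite temperature in the next proof follows the strategy of \cite{MZ,RFA}.

\begin{prop}\label{prop:curv}
Each $\cL_v$ is a Lindbladian with $\cL_v(\omega)=0$. If $\beta k^2J\le10^{-3}$, then for all $O\in\cO_V$ and $s\ge0$,
\[
\lambda\big(e^{s\cL^\dagger}(O)\big)\le e^{-2s/3}\,\lambda(O)\,.
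\]
\end{prop}
\begin{proof}
The identities $\cL_v(\omega)=0$ and $\tr\,\cL_v(\rho)=0$ are immediate. Expand
\[
-[u_t^\dagger,\Delta_{u,t}(\rho)]=\sigma_t(u^\dagger)\,\rho\,u_{t-i/2}+u_{t+i/2}\,\rho\,\sigma_t(u^\dagger)-u_t^\dagger u_{t+i/2}\,\rho-\rho\,u_{t-i/2}u_t^\dagger\,.
\]
The function $f$ is analytic and decays exponentially in the strip $|\mathrm{Im}\,t|<1/2$. We may therefore shift $t\to t+i/4$ in the integral of the first term and $t\to t-i/4$ in that of the second. Since $du$ is invariant under $u\mapsto u^\dagger$, we get
\[
\cL_v(\rho)=\iint\mathrm{Re}f(t+i/4)\;u_{t+i/4}\,\rho\,(u_{t+i/4})^\dagger\,dt\,du-G_v\rho-\rho\,G_v^\dagger\,,
\]
with $G_v=\frac12\iint f(t)\,u_t^\dagger u_{t+i/2}\,dt\,du$. As $\mathrm{Re}f(t+i/4)=\sqrt2\cosh(\pi t)/\cosh(2\pi t)>0$, this is a Lindbladian.

The adjoint is $\cL_v^\dagger=\iint f(t)\,T(u_t,u_{t+i/2},u_{t-i/2})\,dt\,du$, where
\[
T(A,B,C)(O):=-\tfrac12\big([O,A^\dagger]\,B-C\,[O,A^\dagger]\big)\,.
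\]
If all entries of two triples have operator norm and $\ell$ at most $q$, then
\begin{equation}\label{eq:T}
\big\|\big(T(A,B,C)-T(A',B',C')\big)(O)\big\|\le\frac q2\Big(2\ell(A-A')+\|B-B'\|+\|C-C'\|\Big)\lambda(O)\,.
\end{equation}

Fix $j\in V$ and $a\in\cU_j$. We have $\int_{\cU_j}T(u,u,u)\,du=E_j-\id$. By \eqref{eq:T}, Lemma \ref{lem:complex} and \eqref{eq:numbers}, the map $\mathcal{R}:=\cL_j^\dagger-(E_j-\id)$ satisfies
\begin{equation}\label{eq:R}
\|\mathcal{R}(O)\|\le2\lambda(O)\int f\,\varepsilon\,q\,dt\le\frac{\lambda(O)}9\,.
\end{equation}
Next, let $\mathcal{G}=\sum_{v\ne j}\cL_v^\dagger$ and $\mathcal{G}^a(O)=a\,\mathcal{G}(a^\dagger Oa)\,a^\dagger$. The latter map is obtained from the former by conjugating every triple with $a$. For $u\in\cU_v$ with $v\ne j$, we have $au_za^\dagger-u_z=a(u_z-u)a^\dagger-(u_z-u)$. Lemma \ref{lem:complex} bounds the sum of these differences over $v$, so \eqref{eq:T} gives
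\begin{equation}\label{eq:G}
\|(\mathcal{G}^a-\mathcal{G})(O)\|\le2\lambda(O)\int f\,\varepsilon\,q\,dt\le\frac{\lambda(O)}9\,.
\end{equation}

Now put $O_s=e^{s\cL^\dagger}(O)$ and $D_s=aO_sa^\dagger-O_s$. Since $a$ commutes with $E_jO_s$,
\[
\frac{dD_s}{ds}=(\mathcal{G}^a-\id)(D_s)+(\mathcal{G}^a-\mathcal{G})(O_s)+a\,\mathcal{R}(O_s)\,a^\dagger-\mathcal{R}(O_s)\,.
\]
The maps $e^{s\mathcal{G}^a}$ are unital and completely positive, so they contract the operator norm. We apply Duhamel's formula with \eqref{eq:R} and \eqref{eq:G}, and maximize over $a$ and $j$:
\[
\lambda(O_s)\le e^{-s}\lambda(O)+\frac13\int_0^se^{-(s-s')}\lambda(O_{s'})\,ds'\,.
\]
Gr\"onwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $\|O\|_L\le1$ and $O_s=e^{s\cL^\dagger}(O)$. Then $\lambda(O_s)\le e^{-2s/3}$, so $\tr[(\rho-\omega)O_s]\to0$ by Lemma \ref{lem:basic}(a). Hence
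\[
\tr[(\rho-\omega)O]=-\int_0^\infty\tr[\cL(\rho)\,O_s]\,ds=\frac12\int_0^\infty\sum_v\iint f(t)\,\tr\big[[O_s,u_t^\dagger]\,\Delta_{u,t}(\rho)\big]\,dt\,du\,ds\,.
\]
Since $\|[O_s,u_t^\dagger]\|\le q(t)\,e^{-2s/3}$, this proves \eqref{eq:KMS}.

To prove $\TC(2n)$, take $\rho=\rho_\theta$ as in \eqref{eq:tilt} and let $F(s)=\rho^{1/2-s}\,u_{t+is}\,\rho^{1/2+s}$. Then
\[
\Delta_{u,t}(\rho)=F(\tfrac12)-F(-\tfrac12)\,,\qquad F'(s)=-\theta\,\rho^{1/2-s}\,[O,u_{t+is}]\,\rho^{1/2+s}\,.
\]
H\"older's inequality and \eqref{eq:q} give $\|\Delta_{u,t}(\rho_\theta)\|_1\le\theta\,q(t)$. By \eqref{eq:KMS} and \eqref{eq:numbers}, $\psi'(\theta)\le\|\rho_\theta-\omega\|_{W_1}\le n\theta$. Thus $\psi(\theta)\le n\theta^2/2$, and Proposition \ref{prop:dual} applies.

To prove $\TI(2n)$, let $\|Y\Omega\|_2=1$. From $u_{t+i/2}\,\omega=\omega\,u_{t-i/2}$ we get
\[
\Delta_{u,t}(Y\omega Y^\dagger)=[u_{t+i/2},Y]\,\omega\,Y^\dagger+Y\,\omega\,[u_{t-i/2},Y^\dagger]\,.
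\]
The trace norm of this operator is at most $\|[\sigma_{t+i/2}(u),Y]\Omega\|_2+\|[\sigma_{t+i/2}(u^\dagger),Y]\Omega\|_2$, and these two terms have the same Haar average. The measure $\sum_vf(t)q(t)^2\,dt\,du$ has mass at most $4n/3$. Let $\nu$ be its normalized image under $(u,t)\mapsto A=u_{t+i/2}/q(t)$. Then $\ell(A)\le1$ by \eqref{eq:q}, and \eqref{eq:KMS} yields
\[
\|Y\omega Y^\dagger-\omega\|_{W_1}\le\frac32\cdot\frac{4n}3\int\|[A,Y]\Omega\|_2\,d\nu(A)\le2n\sqrt{\cE(Y)}\,.\qedhere
\]
\end{proof}

\begin{rem}
For commuting Hamiltonians, \cite[Theorem 4 and Proposition 9]{DR} give a constant of order $nN^2$, where $N$ is the size of the largest neighborhood, below an inverse temperature of order $(Nd^3\max_X\|h_X\|)^{-1}$. Neither $N$ nor $d$ appears in Theorem \ref{thm:high}. The closest precedent of Proposition \ref{prop:curv} is \cite{BDP}, which treats a different generator for two-body qubit interactions on arbitrary graphs and has a better numerical threshold in that case. A spectral gap for few-body interactions without geometry was proved in \cite{Berg}.
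\end{rem}

\subsection{Auxiliary lemmas}

Let $N$ be a submultiplicative norm on $\cB_V$ that is invariant under conjugation by single-qudit unitaries. Let $\partial(B)$ be the vector with entries $\partial_j(B)=\max_{a\in\cU_j}N(aBa^\dagger-B)$. As in Lemma \ref{lem:basic},
\begin{equation}\label{eq:comm}
N(B-E_XB)\le\sum_{l\in X}\partial_l(B)\,,\qquad N([A,B])\le2N(A)\sum_{l\in X}\partial_l(B)\quad\text{for }A\in\cB_X\,.
\end{equation}
The following is a Lieb--Robinson bound \cite{LR} in the norm $N$. It holds for every $\beta$.

\begin{lem}\label{lem:LR}
Assume that $N(\sigma_t(B))\le e^{w|t|}N(B)$ for all $B$ and all real $t$. Let $\Gamma$ be the matrix with entries $\Gamma_{jl}=4\beta\sum_{X\ni j,l}N(h_X)$. Then, entrywise,
\[
\partial(\sigma_t(B))\le e^{w|t|}\,e^{|t|\Gamma}\,\partial(B)\,.
\]
\end{lem}
\begin{proof}
Take $t\ge0$, the other case being symmetric. For $a\in\cU_j$, let $\sigma^a_t$ be the evolution defined by $aHa^\dagger$. It obeys the same norm bound as $\sigma_t$, and
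\[
a\,\sigma_t(B)\,a^\dagger-\sigma_t(B)=\sigma_t^a(aBa^\dagger-B)+i\beta\sum_{X\ni j}\int_0^t\sigma^a_{t-s}\big([ah_Xa^\dagger-h_X,\sigma_s(B)]\big)\,ds\,.
\]
By \eqref{eq:comm}, the vector $y(t)=e^{-wt}\partial(\sigma_t(B))$ satisfies $y(t)\le y(0)+\int_0^t\Gamma y(s)\,ds$. The entries of $\Gamma$ are nonnegative, so we can iterate this inequality to obtain the claim.
\end{proof}

For the rest of this subsection, let $N(B)=\|B\|+\ell(B)$, which is submultiplicative by the Leibniz rule. For a family $\mathbf{B}=(B^v)_{v\in V}$ of operators, define
\[
\tn{\mathbf{B}}:=\max\Big\{\max_vN(B^v)\,,\ \max_j\sum_v\partial_j(B^v)\Big\}\,.
\]

\begin{lem}\label{lem:complex}
Assume that $b:=\beta k^2J\le10^{-3}$, and let $\mathbf{u}=(u^v)_{v\in V}$ with $u^v\in\cU_v$. Then, for $t\in\mathbb{R}$ and $|s|\le1/2$,
\[
\tn{\sigma_{t+is}(\mathbf{u})-\mathbf{u}}\le\varepsilon(t)\,.
\]
\end{lem}
\begin{proof}
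We first apply Lemma \ref{lem:LR} to the operator norm, with $w=0$. The row sums of $\Gamma$ are then at most $4\beta kJ\le4b$, so $\lambda(\sigma_t(B))\le e^{4b|t|}\lambda(B)$. Since $\|[\sigma_t(A),B]\|=\|[A,\sigma_{-t}(B)]\|$, the same bound holds for $\ell$. We can therefore apply Lemma \ref{lem:LR} to $N$, with $w=4b$. Now $N(h_X)\le3k\|h_X\|$, so the row sums of $\Gamma$ are at most $12b$, and
\begin{equation}\label{eq:real}
\tn{\sigma_t(\mathbf{B})}\le e^{16b|t|}\,\tn{\mathbf{B}}\,.
\end{equation}

For imaginary times we expand in commutators and mark one site, as in \cite{Berg,BDP}. Write $\mathrm{ad}_H=[H,\cdot\,]$. The operator $\mathrm{ad}_H^m(u^v)$ is the sum of $[h_{X_m},\ldots,[h_{X_1},u^v]\ldots]$ over the sequences in which each $X_i$ meets $S_{i-1}:=\{v\}\cup X_1\cup\dots\cup X_{i-1}$. For $m\ge1$ we have $|S_m|\le mk$, so such a term has $N$-norm at most $3mk\,2^m\prod_i\|h_{X_i}\|$.

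Let $p_m(v,j)$ be the sum of $\prod_i\|h_{X_i}\|$ over the sequences with $j\in S_m$. Since either $j\in S_{m-1}$ or $j\in X_m$,
\[
p_m(v,j)\le mkJ\,p_{m-1}(v,j)+\sum_{X\ni j}\|h_X\|\sum_{l\in X}p_{m-1}(v,l)\,.
\]
Thus $P_m:=\max_j\sum_vp_m(v,j)$ satisfies $P_m\le(m+1)kJ\,P_{m-1}$ and $P_0=1$. The total weight of the sequences that start from $v$ is $p_m(v,v)\le P_m$. Therefore
\[
\tn{\beta^m\,\mathrm{ad}_H^m(\mathbf{u})}\le6mk\,(m+1)!\,(2\beta kJ)^m\,.
\]
For $m=1$ the right-hand side is $24b$. Summing the exponential series gives
\[
\tn{\sigma_{is}(\mathbf{u})-\mathbf{u}}\le6k\sum_{m\ge1}m(m+1)(\beta kJ)^m=\frac{12\,b}{(1-\beta kJ)^3}\le13\,b\,.
\]
Finally,
\[
\sigma_{t+is}(\mathbf{u})-\mathbf{u}=\sigma_t\big(\sigma_{is}(\mathbf{u})-\mathbf{u}\big)+i\beta\int_0^t\sigma_{t'}(\mathrm{ad}_H(\mathbf{u}))\,dt'\,.
\]
By \eqref{eq:real}, its norm is at most $b\,(13+24|t|)\,e^{16b|t|}\le25\,b\,e^{|t|}\le\varepsilon(t)$.
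\end{proof}

\section{Logarithmic Sobolev inequalities}

We now give a second route to $\TI(O(n))$, which does not require high temperature. Let $\mu$ be a positive measure on $\cB_V$, and consider the quadratic form
\begin{equation}\label{eq:D}
\cD(\xi)=\int\big\|A\,\xi-\xi\,\Omega^{-1}A\,\Omega\big\|_2^2\,d\mu(A)\,,\qquad\xi\in\cB_V\,.
\end{equation}
We call $\cD$ \textit{Markovian} if $\cD(\xi)=-\frac{d}{dt}\langle\xi,T_t(\xi)\rangle|_{t=0}$ for a semigroup of completely positive maps $T_t$. We also put $\ell_*(A)=\max_{0\le s\le1/2}\ell(\omega^{-s}A\,\omega^s)$.

\begin{thm}\label{thm:LS}
Assume that $\cD$ is Markovian, that $\int\ell_*(A)^2\,d\mu(A)\le\Lambda n$, and that for some $\kappa>0$
\begin{equation}\label{eq:LSI}
\kappa\,S(\rho\|\omega)\le\cD(\rho^{1/2})\qquad\text{for all states }\rho\,.
\end{equation}
Then $\omega$ satisfies $\TC(\Lambda n/\kappa)$ and $\TI(\sqrt2\,\Lambda n/\kappa)$.
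\end{thm}
\begin{proof}
The first claim follows from Herbst's argument. For $\rho=\rho_\theta$ as in \eqref{eq:tilt},
\[
\frac{d}{ds}\Big(\rho^s\,\omega^{-s}A\,\omega^s\,\rho^{1/2-s}\Big)=\theta\,\rho^s\,[O,\omega^{-s}A\,\omega^s]\,\rho^{1/2-s}\,.
\]
Integration over $[0,1/2]$ and H\"older's inequality give $\|A\rho^{1/2}-\rho^{1/2}\Omega^{-1}A\Omega\|_2\le\theta\,\ell_*(A)/2$. Hence $(\psi(\theta)/\theta)'=S(\rho_\theta\|\omega)/\theta^2\le\Lambda n/(4\kappa)$. Since $\psi(\theta)/\theta\to0$ as $\theta\to0$, Proposition \ref{prop:dual} gives $\TC(\Lambda n/\kappa)$.

For the second claim, let $\xi=Y\Omega$ with $\|\xi\|_2=1$, and let $\rho=\xi\xi^\dagger$. We use the Beurling--Deny argument (see \cite{Cipriani}). The matrix $\Xi=\left(\begin{smallmatrix}0&\xi\\\xi^\dagger&0\end{smallmatrix}\right)$ is self-adjoint, with $|\Xi|=\mathrm{diag}(\rho^{1/2},|\xi|)$. Let $\Xi_\pm$ be its positive and negative parts, and let $T_t$ act on each block. By complete positivity,
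\[
\langle|\Xi|,T_t|\Xi|\rangle-\langle\Xi,T_t\Xi\rangle=2\langle\Xi_+,T_t\Xi_-\rangle+2\langle\Xi_-,T_t\Xi_+\rangle\ge0\,,
\]
with equality at $t=0$. Differentiating at $t=0$ gives $\cD(\rho^{1/2})+\cD(|\xi|)\le\cD(\xi)+\cD(\xi^\dagger)$. Moreover $\cD(\xi^\dagger)=\cD(\xi)$, because $T_t$ preserves adjoints. Therefore
\[
\|\rho-\omega\|_{W_1}^2\le\frac{\Lambda n}{\kappa}\,S(\rho\|\omega)\le\frac{2\Lambda n}{\kappa^2}\,\cD(Y\Omega)=\frac{2\Lambda n}{\kappa^2}\int\|[A,Y]\Omega\|_2^2\,d\mu(A)\,.
\]
It remains to take for $\nu$ the normalized image of $\ell_*(A)^2d\mu(A)$ under $A\mapsto A/\ell_*(A)$. Operators with $\ell_*(A)=0$ are scalars and do not contribute.
\end{proof}

\begin{cor}\label{cor:chain}
Let $H=\sum_{i=1}^{n-1}h_{i,i+1}$ with $\|h_{i,i+1}\|\le1$, and let $d$ be a power of two. For every $0<\beta<\infty$ there is a constant $K=K(\beta,d)$ such that $\omega$ satisfies $\TC(Kn)$ and $\TI(Kn)$.
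\end{cor}
\begin{proof}
Chen, Ding and Lu \cite[Theorem 1.1 and Section 3]{CDL} prove \eqref{eq:LSI} for these chains, with $\kappa=\kappa(\beta,d)>0$. Their form is that of the Gaussian Gibbs sampler of \cite{CKG}. It is \eqref{eq:D} with
\[
A=\frac{(2/\pi)^{1/4}}{\sqrt{2\pi}}\int_{\mathbb{R}}e^{-x^2-iyx}\,\sigma_{t+x}(P)\,dx\,,\qquad d\mu=\sum_P\frac{e^{-(y+1)^2/2}}{\cosh2\pi t}\,dt\,dy\,,
\]
where $P$ runs over the $n(d^2-1)$ nontrivial single-site Pauli matrices. This form is Markovian, with $T_t$ the Heisenberg semigroup of the sampler conjugated by $B\mapsto\omega^{1/4}B\,\omega^{1/4}$.

We only need to bound $\Lambda$. In Lemma \ref{lem:LR} for the operator norm, $\Gamma$ is symmetric and tridiagonal, with row sums at most $16\beta$. If $P$ acts on $v$, it follows that $\sum_je^{|j-v|}\partial_j(\sigma_t(P))\le2e^{16e\beta|t|}$. By \eqref{eq:comm},
\[
\big\|\sigma_t(P)-E_{\{j:|j-v|>m\}}\,\sigma_t(P)\big\|\le2\min\big\{1,e^{16e\beta|t|-m}\big\}\,.
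\]
Telescoping over $m$ and using Lemma \ref{lem:basic}(c) gives $\ell(\sigma_t(P))=O((1+|t|)^2)$, with a constant that depends only on $\beta$. By a contour shift, $\omega^{-s}A\omega^s$ is given by the same integral as $A$ with the kernel $e^{-(x+is)^2-iy(x+is)}$, whose modulus is $e^{-x^2+s^2+ys}$. Hence $\ell_*(A)=O(e^{|y|/2}(1+|t|)^2)$, and $\int\ell_*^2\,d\mu=O(n)$.
\end{proof}

\section{Quartic concentration}

\subsection{Concentration from transportation-information}

We apply \eqref{eq:TI} to the states produced by a Gaussian measurement of $O$ whose resolution is the standard deviation of $O$. The argument is in the spirit of the IMS localization formula \cite{Simon}.

\begin{thm}\label{thm:fourth}
Assume that $\omega$ satisfies $\TI(c)$. Then, for every $O\in\cO_V$ and $r>0$,
\begin{equation}
\tr\big[\omega\,(O-\tr[\omega O])^4\big]\le\frac92\,c^2\,\|O\|_L^4\,,\qquad\alpha_\omega(r)\le\frac{9\,c^2}{2\,r^4}\,.
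\end{equation}
\end{thm}
\begin{proof}
We may assume that $\tr[\omega O]=0$ and $\|O\|_L=1$. Let $w^2=\tr[\omega O^2]>0$ and $m_4=\tr[\omega O^4]\ge w^4$. By homogeneity, \eqref{eq:TI} implies
\begin{equation}\label{eq:hom}
\big|\tr[Y\omega Y^\dagger O]\big|\le c\,\|Y\Omega\|_2\,\sqrt{\cE(Y)}\qquad\text{for all }Y\in\cB_V\,.
\end{equation}
Let $g>0$ be such that $g^2$ is the centered Gaussian density of variance $w^2$, and put $Y_x=g(O-x)\,O$ for $x\in\mathbb{R}$. By the spectral theorem,
\begin{equation}\label{eq:twoint}
\int x\,\tr[Y_x\omega Y_x^\dagger O]\,dx=m_4\,,\qquad\int x^2\,\|Y_x\Omega\|_2^2\,dx=m_4+w^4\le2m_4\,.
\end{equation}
If $\ell(A)\le1$, then $\|[A,O]\|\le1$, and Lemma \ref{lem:basic}(d) gives
\[
\|[A,e^{itO}O]\Omega\|_2\le\|[A,e^{itO}]\|\,\|O\Omega\|_2+\|[A,O]\|\le w|t|+1\,.
\]
Write $Y_x=(2\pi)^{-1/2}\int\hat g(t)\,e^{-itx}\,e^{itO}O\,dt$, where $|\hat g|^2$ is the centered Gaussian density of variance $1/(4w^2)$. Plancherel's theorem and Minkowski's inequality yield
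\begin{equation}\label{eq:planch}
\int\cE(Y_x)\,dx=\int|\hat g(t)|^2\,\cE(e^{itO}O)\,dt\le\int|\hat g(t)|^2\,(1+w|t|)^2\,dt\le\frac94\,.
\end{equation}
We apply \eqref{eq:hom} to $Y_x$, multiply by $|x|$ and integrate. With \eqref{eq:twoint}, \eqref{eq:planch} and the Cauchy--Schwarz inequality, we get $m_4\le\frac32\,c\,\sqrt{2m_4}$. This is the first claim, and the second follows from Markov's inequality.
\end{proof}

\subsection{Concentration from transportation cost}

Marton's argument applies the transportation cost inequality to a measure conditioned on an event of probability $p$, which has relative entropy $\ln(1/p)$. In the quantum case, the measurement that detects the event also injects energy. The polynomial part of the tail comes from this extra term.

\begin{thm}\label{thm:fromTC}
Assume that $\omega$ satisfies $\TC(c)$, with no restriction on $\beta$. Then, for all $r>0$,
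\begin{equation}\label{eq:general}
\alpha_\omega(r)\le2\,e^{-r^2/(8c)}+2\Big(\frac{64\,\beta J\,c\,n}{r^3}\Big)^2\,.
\end{equation}
If the terms $h_X$ commute, then also
\begin{equation}\label{eq:commuting}
\alpha_\omega(r)\le2\,e^{-r^2/(8c)}+\frac{512\,\beta kJ\,c\,n}{r^4}\,.
\end{equation}
\end{thm}
\begin{proof}
Let $\tr[\omega O]=0$ and $\|O\|_L\le1$. Let $\chi$ vanish on $(-\infty,r/2]$, and let $\chi'$ be the triangle function with support $[r/2,r]$ and height $4/r$. Then $0\le\chi\le1$, and $\chi=1$ on $[r,\infty)$. Since $\chi'$ is a translate of a positive definite function, $\chi'(x)=\int e^{itx}dm(t)$ for a complex measure $m$ of total variation $4/r$. By Lemma \ref{lem:basic}(d),
\[
F:=\chi(O)=\int\frac{e^{itO}-1}{it}\,dm(t)\qquad\text{satisfies}\qquad\lambda(F)\le\frac4r\,.
\]

Put $p=\tr[\omega F^2]\ge\mathbb{P}_\omega(O\ge r)$, and assume that $p>0$. The states $\rho=F\omega F/p$ and $\rho'=\Omega F^2\Omega/p$ have the same spectrum, and $\rho'\le\omega/p$. Hence
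\[
S(\rho\|\omega)=S(\rho'\|\omega)+\beta\,\tr[(\rho-\rho')H]\le\ln\frac1p+\frac\beta p\,\tr\big[\omega F[H,F]\big]\,.
\]
On the other hand, $\|\rho-\omega\|_{W_1}\ge\tr[\rho O]\ge r/2$, so $S(\rho\|\omega)\ge r^2/(4c)$. It follows that
\begin{equation}\label{eq:dich}
p\le e^{-r^2/(8c)}\qquad\text{or}\qquad p\le\frac{8c\beta}{r^2}\,\tr\big[\omega F[H,F]\big]\,.
\end{equation}

In general, Lemma \ref{lem:basic}(c) gives $\tr[\omega F[H,F]]\le\sqrt p\,\|[H,F]\|\le8Jn\sqrt p/r$. The second alternative in \eqref{eq:dich} then implies $\sqrt p\le64\beta Jcn/r^3$.

In the commuting case, $[h_X,\Omega]=0$. The map $[h_X,\cdot\,]$ is self-adjoint for the Hilbert--Schmidt inner product and annihilates $(E_XF)\Omega$. With $\xi=(F-E_XF)\Omega$, we get
\[
\tr\big[\omega F[h_X,F]\big]=\langle F\Omega,[h_X,F\Omega]\rangle=\langle\xi,[h_X,\xi]\rangle\le2\|h_X\|\,|X|^2\,\lambda(F)^2\,.
\]
The sum over $X$ is at most $32kJn/r^2$, so the second alternative implies $p\le256\beta kJcn/r^4$. Both claims follow by adding the bounds for $O$ and $-O$.
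\end{proof}

\section{Optimality of the quartic tail}

Unless the entropy density is maximal, rotating each qudit by a suitable angle of order $r/n$ shifts some extensive observable $M$ by $r$. We show that this rotation can be applied in superposition, with amplitude of order $n/r^2$, while the Lipschitz constant of $M$ changes only by a bounded factor. No mixing condition is needed.

\begin{thm}\label{thm:lower}
Let $\omega$ be any Gibbs state \eqref{eq:H}, and let $\gamma>0$ satisfy $S(\omega)\le n\,(\ln d-\gamma\beta J)$. Then
\begin{equation}
\alpha_\omega(r)\ge\Big(\frac{\gamma}{160\,k}\Big)^4\,\frac{n^2}{r^4}\qquad\text{whenever}\qquad\sqrt n\le r\le\frac{\gamma^2\,n}{80\,k^3}\,.
\end{equation}
\end{thm}
\begin{proof}
\textit{Choice of the rotation.} From $S(E_v\omega\|\omega)\ge0$ we get
\[
\beta\,\tr[\omega(E_vH-H)]\ge S(E_v\omega)-S(\omega)=\ln d-S(v|V\setminus v)_\omega\,.
\]
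Strong subadditivity and the chain rule give $\sum_vS(v|V\setminus v)_\omega\le S(\omega)$. Hence
\begin{equation}\label{eq:gain}
\sum_v\tr[\omega(E_vH-H)]\ge\gamma Jn\,.
\end{equation}
In particular $\gamma\le2$, because $\|E_vH-H\|\le2J$.

Let $g$ be a self-adjoint unitary on $\mathbb{C}^d$ with $|\tr\,g|\le1$. Let $g_v=\pm\,u^vg\,(u^v)^\dagger$, with independent uniform signs and independent Haar random $u^v\in\cU_v$, and let $G=\sum_vg_v$. By unitary covariance, the average of $g_vBg_v$ is $\tau B+(1-\tau)E_vB$, with $\tau=(|\tr\,g|^2-1)/(d^2-1)\le0$. The signs remove the cross terms, so the average of $[G,[G,H]]$ is $2(1-\tau)\sum_v(H-E_vH)$. By \eqref{eq:gain}, we can fix a realization with $-\tr[\omega[G,[G,H]]]\ge2\gamma Jn$. Define
\[
M=\frac{i[G,H]}{4kJ}\,,\qquad\epsilon=\frac{20\,k\,r}{\gamma\,n}\,,\qquad U=e^{-i\epsilon G}\,,\qquad\eta=\frac1{16\,\epsilon^2n}=\frac{\gamma^2\,n}{6400\,k^2r^2}\,.
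\]
The assumptions on $r$ imply
\[
\frac kn\le\epsilon\le\frac{\gamma}{4k^2}\,,\qquad\frac1{8\epsilon}\le r\,,\qquad\eta\le\frac18\,.
\]
We have $M=\sum_XM_X$ with $M_X\in\cO_X$ and $\sum_{X\ni v}\|M_X\|\le1/2$. Thus $\|U^\dagger MU\|_L=\|M\|_L\le1$ and $\|[G,[G,M]]\|\le2kn$. Moreover $\tr[\omega\,i[G,M]]\ge\gamma n/(2k)$. By Taylor's formula, $R:=U^\dagger MU-M$ satisfies
\begin{equation}\label{eq:shift}
\tr[\omega R]\ge\frac{\epsilon\gamma n}{2k}-\epsilon^2kn\ge\frac{\epsilon\gamma n}{4k}=5r\,.
\end{equation}

\textit{Choice of the observable.} Let $\Pi$ be the spectral projector of $M$ for the interval $[\tr[\omega M]+4r,\infty)$, and let $Q_\phi=\eta\,(e^{i\phi}U+e^{-i\phi}U^\dagger)$. Since $Q_0-iQ_{\pi/2}=2\eta U$, there is $Q\in\{Q_0,Q_{\pi/2}\}$ with
\begin{equation}\label{eq:phase}
\|\Pi Q\Omega\|_2\ge\eta\,\|\Pi U\Omega\|_2\,.
\end{equation}
We take $O=e^{-iQ}Me^{iQ}$ and estimate its Lipschitz constant.

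The term of $R$ supported on $X$ has norm at most $2\epsilon|X|\,\|M_X\|$. Hence $\|R\|\le\epsilon n$ and $\lambda(R)\le2\epsilon k$. Since $[M,U]=UR$ and $\lambda(U)\le2\epsilon$, the Leibniz rule gives $\lambda([M,U])\le2\epsilon^2n+2\epsilon k\le4\epsilon^2n$. Therefore
\[
\|[M,Q]\|\le2\eta\epsilon n=\frac1{8\epsilon}\,,\qquad\lambda([M,Q])\le8\eta\epsilon^2n=\frac12\,,\qquad\lambda(e^{isQ})\le4\eta\epsilon|s|\,.
\]
From $O-M=i\int_0^1e^{-isQ}[M,Q]\,e^{isQ}ds$ we obtain $\|O-M\|\le r$ and $\lambda(O-M)\le(1+\eta)/2\le1$. In particular, $\|O\|_L\le3$.

\textit{The tail.} Suppose that $\alpha_\omega(r)<\eta^2/16$. Applying this to $M$ gives $\|\Pi\Omega\|_2\le\eta/4$. Applying it to $U^\dagger MU$ and using \eqref{eq:shift} gives $\|\Pi U\Omega\|_2^2\ge1-\alpha_\omega(r)\ge9/16$. We also have $\|e^{iQ}-1-iQ\|\le2\eta^2\le\eta/4$. With \eqref{eq:phase},
\[
\|\Pi e^{iQ}\Omega\|_2\ge\frac{3\eta}4-\frac\eta4-\frac\eta4=\frac\eta4\,.
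\]
On the other hand,
\[
\|\Pi e^{iQ}\Omega\|_2^2=\mathbb{P}_\omega\big(O\ge\tr[\omega M]+4r\big)\le\mathbb{P}_\omega\big(O-\tr[\omega O]\ge3r\big)\le\alpha_\omega(r)\,,
\]
which is a contradiction. Hence $\alpha_\omega(r)\ge\eta^2/16$, as claimed.
\end{proof}

\begin{rem}
One can take $\gamma$ independent of $n$ for tensor powers of any full-rank state other than $\mathbb{I}/d$. More generally, suppose that $d^{-n}\tr H-\tr[\omega H]\ge\delta Jn$ with $\delta>0$. The maximally mixed state satisfies $\TC(n/2)$ \cite[Theorem 2]{DMTL} and $\|H\|_L\le2J$, so $\gamma=\delta^2/(2\beta J)$ is admissible.
\end{rem}

\begin{cor}\label{cor:sharp}
Consider Gibbs states as in Theorem \ref{thm:lower}, with $k,\beta,J,\gamma$ fixed and $n\to\infty$. Assume that they satisfy $\TI(O(n))$, as is the case in Theorem \ref{thm:high} and Corollary \ref{cor:chain}. Let $a=\gamma^2/(80k^3)$. Then
\begin{align}
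\alpha_\omega(r)&=\Theta\big(\min\{1,\,n^2/r^4\}\big)&&\text{uniformly for }0<r\le an\,,\label{eq:s1}\\
\sup_{\|O\|_L\le1}\tr\big[\omega\,|O-\tr[\omega O]|^p\big]&=\Theta\big(\max\{n^{p/2},\,n^{p-2}\}\big)&&\text{for each fixed }p>0\,,\label{eq:s2}\\
C'(\omega)&=\Theta\big(n^2/\ln n\big)\,.\label{eq:s3}
\end{align}
For commuting Hamiltonians, \eqref{eq:s1} and \eqref{eq:s3} also hold with $\TC(O(n))$ in place of $\TI(O(n))$.
\end{cor}
\begin{proof}
Eq.~\eqref{eq:s1} follows from Theorem \ref{thm:lower}, the monotonicity of $\alpha_\omega$, and either Theorem \ref{thm:fourth} or \eqref{eq:commuting}. From now on let $\tr[\omega O]=0$ and $\|O\|_L\le1$. Lemma \ref{lem:basic}(a) gives $\|O\|\le2n$, and integrating the tail bound gives $\tr[\omega O^2]=O(n)$.

The upper bound in \eqref{eq:s2} follows from Theorem \ref{thm:fourth}, by Jensen's inequality if $p\le4$ and by $\|O\|\le2n$ if $p>4$. The lower bound follows from \eqref{eq:s1} at $r=\sqrt n$ and at $r=an$.

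By \eqref{eq:s1}, there are a constant $c_0>0$ and an observable $O$ as above with $\mathbb{P}_\omega(O\ge an)\ge c_0/n^2$. For $\theta=4\ln n/(an)$ and large $n$, we get $\ln\tr[\omega e^{\theta O}]\ge\ln n$. Thus $C'(\omega)\ge a^2n^2/(4\ln n)$. Conversely, for any $O$ as above and $0\le\theta\le\ln n/(4n)$,
\[
\ln\tr[\omega e^{\theta O}]\le\tfrac12\,\theta^2\,e^{2n\theta}\,\tr[\omega O^2]=O(\theta^2n^{3/2})\,.
\]
For larger $\theta$, we have $\ln\tr[\omega e^{\theta O}]\le2n\theta\le8\theta^2n^2/\ln n$.
\end{proof}

\begin{rem}
For a non-commuting Hamiltonian of which we only know $\TC(O(n))$, the bound \eqref{eq:general} still matches Theorem \ref{thm:lower} at the macroscopic scale: $\alpha_\omega(an)=\Theta(n^{-2})$. We do not know whether $\TC(O(n))$ alone implies the quartic tail for $\sqrt n\ll r\ll n$ in this case.
\end{rem}

\subsection{Comparison with previous results}

The Gaussian and stretched exponential tails of \cite{Anshu,KS,DP} concern sums of few-body terms. The Gaussian tails of \cite[Theorem 8]{RD} and \cite[Theorem 7]{DR} involve a Lipschitz constant of $\omega^{-1/2}O\omega^{1/2}$. For the observables to which they apply with good constants, these results decay much faster than ours. Theorem \ref{thm:lower} shows that a restriction of this kind cannot be avoided. It also explains the special role of the maximally mixed state, for which all Lipschitz observables are sub-Gaussian \cite[Theorem 3]{DMTL}.

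For general Lipschitz observables, Theorem \ref{thm:fromTC} improves the tail $O(n/r^2)$ implied by \cite{DMRF} to the optimal $O(n^2/r^4)$ already for product Gibbs states. Theorem \ref{thm:fourth} extends this tail to interacting, non-commuting Hamiltonians.

For finite-range lattice Hamiltonians, $\TC(O(n))$ follows from \cite{CDL} by the standard argument in the first half of Theorem \ref{thm:LS}, and we do not claim it as new. Theorem \ref{thm:high} establishes it, with constant $2n$, for few-body interactions of any range on any hypergraph. As a consequence, the equivalence of ensembles in \cite[Proposition 12]{DR} holds for all these Hamiltonians at high temperature.

\end{document}
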